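# Curves with large convex hull and probability measures on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1954 Schoenberg found the largest volume of the convex hull of a closed curve of given length in $\mathbb R^{2n}$, among curves that cross no hyperplane more than $2n$ times. We show that his inequality is false without this hypothesis in every even dimension $2n\ge 8$. The counterexamples are explicit: in $\mathbb R^8$ one may take $\theta\mapsto(e^{i\theta},e^{2i\theta}/2,e^{3i\theta}/3,e^{5i\theta}/5)$. The corresponding inequality for open arcs fails in every odd dimension $d\geq 9$ and in every large dimension. In both problems the true maximum exceeds the classical value by a factor $\lambda^{d+o(d)}$, for a constant $\lambda>1$. The proofs identify the points of the hull with Fourier coefficients of probability measures on the circle, and its surface area measure with the law of a random polynomial.

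## 1. Introduction

How should a wire be bent so that its convex hull is as large as possible? The question goes back to Bonnesen & Fenchel [2], and accounts of it are given by Croft, Falconer & Guy [5, Problem A28], Zalgaller [18] and Tilli [17]. In the plane, the answer is the circle for closed curves and the half-circle for open arcs (Moran [11]).

In higher dimension, exact answers are known for *convex* curves, those that cross no hyperplane of $\mathbb R^d$ more than $d$ times. Egerváry [6] showed that the best convex arc of $\mathbb R^3$ is one turn of a helix. Schoenberg [14] showed that the best closed convex curve of $\mathbb R^{2n}=\mathbb C^n$ is
$$\theta\mapsto\left(e^{i\theta},\ e^{2i\theta}/2,\ \dots,\ e^{ni\theta}/n\right).$$
Nudel'man [12] treated convex arcs in all dimensions. Melzak [10] studied closed curves of $\mathbb R^3$ under symmetry assumptions, and Tilli [17] obtained upper bounds valid for all connected sets.

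Beyond the plane, each sharp result thus assumes in advance something about the shape of the curve. Whether the convexity hypothesis can be removed is a long-standing question, and we know of no earlier curve, in any dimension, that does better than the convex ones. We answer this question in the negative.

A related viewpoint appears in the work of Marckert & Renault [9]. They encode a planar convex set by its surface area measure, seen as a probability measure on the circle. They then write the area as an expectation, and build random measures from squared moduli of polynomials. We work with similar objects in higher dimension, with the following results.

- The convex hull of a trigonometric curve is a set of Fourier coefficients of probability measures. This lets us estimate its volume by an expectation over independent random variables (Proposition 2.3). We deduce that replacing the last frequency $n$ of Schoenberg's curve by $n+1$ keeps the length and increases the volume, for every $n\ge4$ (Theorem 2.4).

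- Three operations on curves, lifting, concatenation and projection, relate the different dimensions (Section 3). Lifting gives counterexamples for arcs in every odd dimension $d\ge9$ (Corollary 3.2). Projections are governed by the surface area measure of the hull of Schoenberg's curve, which we express through a random polynomial (Proposition 3.4).

- The zeros of this polynomial form the circular $\beta$-ensemble with $\beta=4$. Its large maximum forces some projections to be large. Concatenating them shows that convex curves lose an exponential factor, both among closed curves and among arcs (Theorem 4.1).

We do not identify the maximisers, and the lowest dimensions remain open (Remark 4.4).

**Notations.** Curves are rectifiable. We write $L(\gamma)$ for the length of $\gamma$ and $V(\gamma)$ for the volume of its convex hull. The open unit disc is $\mathbb D$, the expectation is $\mathbb E$, and $(2n-1)!!=1\cdot3\cdots(2n-1)$. In dimension $0$, a point has volume $1$.

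## 2. Correspondence between convex hulls and distributions

We first recall the classical inequalities and a parametrisation of measures on the circle. Section 2.3 bounds a volume by an expectation, and Section 2.4 contains the first main result.

### 2.1 Convex curves

Let $\mathsf{Loop}_d$ be the supremum of $V(\gamma)/L(\gamma)^d$ over the closed curves of $\mathbb R^d$, and $\mathsf{Arc}_d$ the supremum over all curves. Both are attained, by the Arzelà–Ascoli theorem. Set
$$b_d=\frac{1}{\pi^{d/2}\,\Gamma(1+d/2)}.$$

**Theorem 2.1** (Schoenberg [14]; Egerváry [6], Nudel'man [12]).

*1) For $d=2n$, the maximum of $V/L^d$ over closed convex curves is*
$$\mathsf{Loop}^{\rm cv}_d=\frac{b_d}{d!\,d^{d/2}}=\frac1{(2\pi n)^n\,n!\,(2n)!}.$$

*2) The maximum of $V/L^d$ over convex arcs of $\mathbb R^d$ is $\mathsf{Arc}^{\rm cv}_d=b_{d-1}/(d!\,d^{d/2})$.*

This theorem only supplies the values to be exceeded, and our proofs do not depend on it.

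For a set $\Lambda$ of $n$ positive integers, define
$$\gamma_\Lambda(\theta)=\left(e^{ij\theta}/j\right)_{j\in\Lambda},\qquad K_\Lambda=\operatorname{conv}\left\{(e^{ij\theta})_{j\in\Lambda}:\theta\in[0,2\pi]\right\}.$$
The closed curve $\gamma_\Lambda$ has length $2\pi\sqrt n$, and $V(\gamma_\Lambda)=\operatorname{vol}(K_\Lambda)\prod_{j\in\Lambda}j^{-2}$. Its *gain* over convex curves is therefore
$$\mathsf{Gain}(\Lambda):=\frac{V(\gamma_\Lambda)}{L(\gamma_\Lambda)^{2n}\,\mathsf{Loop}^{\rm cv}_{2n}}=\frac{(2n-1)!!}{\pi^n}\left(\frac{n!}{\prod_{j\in\Lambda}j}\right)^2\operatorname{vol}(K_\Lambda).\tag{1}$$

The faces of such bodies $K_\Lambda$ have been studied by Smilansky [16] and Barvinok & Novik [1].

### 2.2 Measures on the circle

For a probability measure $\mu$ on the circle, let $c_j=\int e^{-ij\theta}d\mu(\theta)$. Then $K_\Lambda$ is the set of all vectors $(c_j)_{j\in\Lambda}$.

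A *Schur function* is a holomorphic map from $\mathbb D$ to $\overline{\mathbb D}$. Take $\alpha_0,\dots,\alpha_{m-1}\in\mathbb D$ and a Schur function $f_m$, and define Schur functions $f_{m-1},\dots,f_0$ by
$$f_j=\frac{\alpha_j+zf_{j+1}}{1+\bar\alpha_jzf_{j+1}}.$$
The function $(1+zf_0)/(1-zf_0)$ has positive real part and equals $1$ at $0$. By Herglotz's theorem it equals $1+2\sum_{j\ge1}c_jz^j$ for a unique probability measure $\mu$. Equivalently,
$$\sum_{j\ge0}c_jz^j=\frac1{1-zf_0}.$$

Define $R_j=\prod_{l<j}(1-|\alpha_l|^2)$ and the polynomials
$$P_0=Q_0=1,\qquad P_{j+1}=zP_j-\bar\alpha_jQ_j,\qquad Q_{j+1}=Q_j-\alpha_jzP_j.\tag{2}$$
Note that $Q_j(0)=1$ and that $P_j$ is monic of degree $j$. For a power series $g$, set
$$T_j(g)=\frac{R_j\,z^{j+1}g}{Q_j\,(Q_j-zP_jg)}.$$

The next lemma is classical (see Simon [15]). We prove it to fix the conventions.

**Lemma 2.2.**

*1) We have $\sum_{j\ge0}c_jz^j=1+\sum_{j<m}T_j(\alpha_j)+T_m(f_m)$.*

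*2) The vector $(c_1,\dots,c_m)$ does not depend on $f_m$. The map $(\alpha_0,\dots,\alpha_{m-1})\mapsto(c_1,\dots,c_m)$ is a diffeomorphism from $\mathbb D^m$ onto an open subset of $\mathbb C^m$, with Jacobian $\prod_{j<m}R_j^2$.*

*3) If $f_m$ is a constant $\alpha_m$ of modulus $1$, then $\mu$ is carried by the zeros of $Q_{m+1}$.*

**Proof.** The definitions give
$$Q_{j+1}-zP_{j+1}f_{j+1}=(1+\bar\alpha_jzf_{j+1})(Q_j-zP_jf_j)\tag{3}$$
and $f_j-\alpha_j=(1-|\alpha_j|^2)zf_{j+1}/(1+\bar\alpha_jzf_{j+1})$. Hence
$$T_j(f_j)-T_j(\alpha_j)=\frac{R_jz^{j+1}(f_j-\alpha_j)}{(Q_j-zP_jf_j)\,Q_{j+1}}=T_{j+1}(f_{j+1}).$$
Since $1/(1-zf_0)=1+T_0(f_0)$, this proves 1).

By 1), for $j<m$ the coefficient $c_{j+1}$ equals $R_j\alpha_j$ plus a smooth function of $\alpha_0,\dots,\alpha_{j-1}$. This triangular form gives 2).

In case 3), all the $f_j$ are finite Blaschke products. Thus $(1+zf_0)/(1-zf_0)$ is analytic with zero real part at each point of the circle where $zf_0\ne1$, and $\mu$ is carried by the remaining points. Iterating (3) shows that these are zeros of $Q_m-zP_m\alpha_m=Q_{m+1}$. $\Box$

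### 2.3 Volumes and expectations

For $\xi,\eta\in\mathbb C$, define
$$G(\xi,\eta)=\frac1\pi\operatorname{area}\operatorname{conv}\left\{2\xi\alpha+\eta\alpha^2+(1-|\alpha|^2)\beta\ :\ \alpha,\beta\in\overline{\mathbb D}\right\}.\tag{4}$$
For $n\ge2$, let $\Lambda_n=\{1,\dots,n-1,n+1\}$.

**Proposition 2.3.** *Let $\alpha_0,\dots,\alpha_{n-2}$ be independent, where $\alpha_j$ has density proportional to $(1-|\alpha|^2)^{2(n-1-j)}$ on $\mathbb D$. Set*
$$\xi=\alpha_0-\sum_{j=1}^{n-2}\alpha_j\bar\alpha_{j-1},\qquad\eta=-\bar\alpha_{n-2}.$$
*Then*
$$\mathsf{Gain}(\Lambda_n)\ge\Big(\frac n{n+1}\Big)^2\,\mathbb E\,G(\xi,\eta).$$

The independence of such parameters under the uniform law on a moment space is due to Chang, Kemperman & Studden [3] for the interval, and to Lozada-Chang [8] for the circle.

**Proof.** Take $m=n-1$ and fix $\alpha_0,\dots,\alpha_{n-2}$. By (2), $P_j(0)=-\bar\alpha_{j-1}$ for $j\ge1$. Hence $P_m(0)=\eta$ and $Q_m=1-\xi z+O(z^2)$.

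For $\alpha,\beta\in\overline{\mathbb D}$, choose the Schur function
$$f_m=\frac{\alpha+\beta z}{1+\bar\alpha\beta z}=\alpha+(1-|\alpha|^2)\beta z+O(z^2).$$
Lemma 2.2 1) gives
$$c_{n+1}=c^\star+R_{n-1}\left(2\xi\alpha+\eta\alpha^2+(1-|\alpha|^2)\beta\right),$$
where $c^\star$ does not depend on $(\alpha,\beta)$. The fibre of $K_{\Lambda_n}$ above $(c_1,\dots,c_{n-1})$ is convex, so its area is at least $\pi R_{n-1}^2G(\xi,\eta)$. By Lemma 2.2 2),
$$\operatorname{vol}(K_{\Lambda_n})\ge\pi\int_{\mathbb D^{n-1}}G(\xi,\eta)\prod_{j=0}^{n-2}(1-|\alpha_j|^2)^{2(n-1-j)}d^2\alpha_j=\frac{\pi^n}{(2n-1)!!}\,\mathbb E\,G(\xi,\eta).$$
Now apply (1). $\Box$

### 2.4 Skipping a frequency and an application to the isoperimetric problem

**Theorem 2.4.**

*1) For $n\ge5$,*
$$\mathsf{Gain}(\Lambda_n)\ge\frac{n(53n+25)}{40(n+1)^2}>1.$$

*2) $\mathsf{Gain}(\{1,2,3,5\})\ge2626/2625$.*

*Consequently, in every even dimension $d\ge8$ we have $\mathsf{Loop}_d>\mathsf{Loop}^{\rm cv}_d$, and no closed curve that maximises $V/L^d$ is convex.*

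We need two polynomial minorants of $G$. Their proof is given in the appendix.

**Lemma 2.5.** *Let $t=|\xi|^2$ and $u=|\eta|^2\le1$. Then*

*1) $G(\xi,\eta)\ge1+2t(1+u)$;*

*2) $G(\xi,\eta)\ge1+2t(1+u)+t^2+u^2t-\frac65u^2t^2-\frac19t^4$.*

**Proof of Theorem 2.4 1).** In Proposition 2.3, the variables $u_j=|\alpha_j|^2$ have Beta distributions, with
$$\mathbb E\,u_j^k=\binom{2(n-j)-1+k}{k}^{-1}.\tag{5}$$
In particular $u=u_{n-2}$ has $\mathbb Eu=1/4$ and $\mathbb Eu^2=1/10$, while $\mathbb Eu_{n-3}=1/6$.

Given all the $u_j$, the terms of $\xi$ have independent uniform arguments. Their squared moduli are $u_0,\ u_0u_1,\ \dots,\ u_{n-3}u_{n-2}$. Thus for every $n\ge3$,
$$\mathbb Et=\frac1{2n}+\sum_{l=2}^{n-1}\frac1{4l(l+1)}=\frac18+\frac1{4n},\qquad\mathbb E(ut)=\frac14\,\mathbb Et+\frac16\Big(\frac1{10}-\frac1{16}\Big).$$
It follows that
$$\mathbb E\big(1+2t(1+u)\big)=\frac{53}{40}+\frac5{8n}.\tag{6}$$
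Proposition 2.3 and Lemma 2.5 1) give the stated bound. It exceeds $1$ exactly when $13n^2-55n-40>0$, that is, for $n\ge5$. $\Box$

**Proof of Theorem 2.4 2).** Let $n=4$. By (5), the first four moments are as follows.

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\mathbb Eu_0^k$ | $1/8$ | $1/36$ | $1/120$ | $1/330$ |
| $\mathbb Eu_1^k$ | $1/6$ | $1/21$ | $1/56$ | $1/126$ |
| $\mathbb Eu^k$ | $1/4$ | $1/10$ | $1/20$ | $1/35$ |

Averaging over the three independent arguments gives
$$\mathbb E(t^k\mid u)=\sum_{h+j+l=k}\Big(\frac{k!}{h!\,j!\,l!}\Big)^2\,\mathbb E(u_0^{h+j})\,\mathbb E(u_1^{j+l})\,u^l.$$
In particular,
$$\mathbb E(t\mid u)=\frac7{48}+\frac u6,\qquad\mathbb E(t^2\mid u)=\frac1{21}+\frac{3u}{28}+\frac{u^2}{21},$$
$$\mathbb E(t^4\mid u)=\frac{13}{756}+\frac{11u}{108}+\frac{8u^2}{63}+\frac{13u^3}{252}+\frac{u^4}{126}.$$
Therefore
$$\mathbb Et^2=\frac{19}{240},\qquad\mathbb E(u^2t)=\frac{11}{480},\qquad\mathbb E(u^2t^2)=\frac9{784},\qquad\mathbb Et^4=\frac{57}{980}.$$
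By (6) and Lemma 2.5 2),
$$\mathbb E\,G(\xi,\eta)\ge\frac{237}{160}+\frac{19}{240}+\frac{11}{480}-\frac{27}{1960}-\frac{19}{2940}=\frac{1313}{840}.$$
Multiplying by $16/25$ gives $2626/2625$. $\Box$

## 3. Operations on curves and on their convex hulls

Call an absolutely continuous curve $\gamma:[0,1]\to\mathbb R^d$ *normalised* if the derivative of each coordinate has $L^2$ norm at most $1$. Let $w_d$ be the supremum of $d!\,V(\gamma)$ over closed normalised curves, with $w_0=1$. Let $\widetilde w_d$ be the supremum over all normalised curves.

We use a standard fact twice. Suppose that a compact convex set $K\subset\mathbb R^d$ contains a segment of length $h$ parallel to the last axis, and let $K'$ be its projection along that axis. Then
$$d!\operatorname{vol}_d(K)\ge h\,(d-1)!\operatorname{vol}_{d-1}(K').\tag{7}$$
Indeed, the chord length is a concave function on $K'$, so the region under its graph contains a cone of base $K'$ and height $h$.

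### 3.1 Normalisation and lifting

**Proposition 3.1.** *For $d\ge1$:*

*1) $\mathsf{Loop}_d=w_d/(d!\,d^{d/2})$ and $\mathsf{Arc}_d=\widetilde w_d/(d!\,d^{d/2})$;*

*2) $w_{d-1}\le\widetilde w_d\le d\,w_{d-1}$.*

**Proof.** 1) A normalised curve has length at most $\sqrt d$, by the Cauchy–Schwarz inequality. Conversely, take a curve of length $1$ with $V>0$, parametrised by arc length. The squared $L^2$ norms $E_l$ of the derivatives of its coordinates sum to $1$. Dividing the $l$-th coordinate by $\sqrt{E_l}$ normalises the curve and multiplies $V$ by $\prod E_l^{-1/2}\ge d^{d/2}$.

2) If $\gamma$ is closed and normalised in $\mathbb R^{d-1}$, its lift $x\mapsto(\gamma(x),x)$ is normalised, and (7) applies with $h=1$. This proves the first inequality.

Now let $\gamma$ be normalised in $\mathbb R^d$, with $V(\gamma)>0$. The matrix $S=\int_0^1\gamma'\gamma'^{\,\mathsf T}$ is invertible, and $\det S\le1$ by Hadamard's inequality. Replacing $\gamma$ by $S^{-1/2}\gamma$ does not decrease $V$, so we may assume $S=I$. After a rotation, $\gamma(1)-\gamma(0)$ lies on the last axis. The first $d-1$ coordinates then form a closed normalised curve, and the last one stays in an interval of length $1$. Hence $V(\gamma)\le w_{d-1}/(d-1)!$. $\Box$

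**Corollary 3.2.** *For every odd $d\ge9$, $\mathsf{Arc}_d>\mathsf{Arc}^{\rm cv}_d$.*

**Proof.** The ratio is $\widetilde w_d/b_{d-1}\ge w_{d-1}/b_{d-1}$, which exceeds $1$ by Theorem 2.4. $\Box$

### 3.2 Concatenation

**Proposition 3.3.** *The sequence $a_m=m^{m/2}w_{m-1}$, $m\ge1$, satisfies $a_1=1$ and $a_{m_1+m_2}\ge a_{m_1}a_{m_2}$.*

**Proof.** For $l=1,2$, set $d_l=m_l-1$ and $\tau_l=m_l/(m_1+m_2)$. Let $\gamma_l$ be a closed normalised curve in $\mathbb R^{d_l}$ starting at $0$. With $h=\sqrt{\tau_1\tau_2}$, define
$$\gamma(x)=\begin{cases}\left(\sqrt{\tau_1}\,\gamma_1\!\left(\frac x{\tau_1}\right),\ 0,\ h\frac x{\tau_1}\right)&\text{if }x\le\tau_1,\\[1mm]\left(0,\ \sqrt{\tau_2}\,\gamma_2\!\left(\frac{1-x}{\tau_2}\right),\ h\frac{1-x}{\tau_2}\right)&\text{if }x\ge\tau_1.\end{cases}$$
This is a closed normalised curve in dimension $d=d_1+d_2+1$. Its hull contains a segment of length $h$ on the last axis.

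The projection of the hull along that axis is the convex hull of $K_1\times\{0\}$ and $\{0\}\times K_2$, where $K_l=\sqrt{\tau_l}\operatorname{conv}\gamma_l$. Since each $K_l$ contains $0$, this is the set where the sum of the gauges of $K_1$ and $K_2$ is at most $1$. A Beta integral gives its volume as
$$\frac{d_1!\,d_2!}{(d_1+d_2)!}\operatorname{vol}(K_1)\operatorname{vol}(K_2).$$
By (7),
$$d!\,V(\gamma)\ge\tau_1^{m_1/2}\tau_2^{m_2/2}\cdot d_1!\,V(\gamma_1)\cdot d_2!\,V(\gamma_2).$$
Taking suprema gives the claim. $\Box$

### 3.3 Projection and the surface area measure

Fix $k\ge2$. Let $\alpha_0,\dots,\alpha_{k-1}$ be independent, with the following laws:
$$\alpha_j\text{ has density}\propto(1-|\alpha|^2)^{2(k-1-j)-1}\text{ on }\mathbb D\ \ (j\le k-2),\qquad\alpha_{k-1}\text{ is uniform on the circle}.\tag{8}$$
Let $Q_k$ be the random polynomial given by (2), and write
$$|Q_k(e^{i\theta})|^2=\sum_{|j|\le k}\rho_je^{ij\theta}.$$
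The vector $\rho=(\rho_1,\dots,\rho_k)$ will serve as a random normal to $K_{\{1,\dots,k\}}$.

**Proposition 3.4.** *For $1\le j\le k$,*
$$\frac{w_{2k-1}}{b_{2k-1}}\ge\sqrt2\,\pi\left(4^{-k}\binom{2k}k\right)^2j\;\mathbb E|\Re\rho_j|.$$

**Proof.** Let $K=K_{\{1,\dots,k\}}$. Apply Lemma 2.2 with $m=k-1$ and $f_m=\alpha_{k-1}=e^{i\varphi}$. The resulting points $(c_1,\dots,c_k)$ form a smooth hypersurface $\Sigma\subset K$. It is fibred over an open subset of $\mathbb C^{k-1}$ by circles of radius $R_{k-1}$.

For every probability measure $\mu$,
$$\rho_0+2\,\Re\sum_{l=1}^k\rho_l\bar c_l=\int|Q_k|^2d\mu\ge0.$$
By Lemma 2.2 3), equality holds at the point of $\Sigma$ with the same parameters as $Q_k$. The constant and leading coefficients of $Q_k$ have modulus $1$, so $|\rho_k|=1$. Hence $\Sigma\subset\partial K$, and the outer unit normal there is $\nu=-\rho/|\rho|$.

Write $\nu=(\nu',\nu_k)\in\mathbb C^{k-1}\times\mathbb C$. The projection $\Sigma\to\mathbb C^{k-1}$ has coarea factor $(1-|\nu'|^2)^{1/2}=|\nu_k|=1/|\rho|$. By Lemma 2.2 2), the surface measure $dS$ of $\Sigma$ thus satisfies
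$$\frac{dS}{|\rho|}=R_{k-1}\,d\varphi\prod_{l=0}^{k-2}R_l^2\,d^2\alpha_l.$$
The right-hand side is the law (8) multiplied by
$$Z_k=2\pi\prod_{l=1}^{k-1}\frac\pi{2l}=\frac{4k\,\pi^k}{2^k\,k!}.$$
Cauchy's projection formula now gives, for every unit vector $v$,
$$\operatorname{vol}_{2k-1}(K|v^\perp)=\frac12\int_{\partial K}|\langle\nu,v\rangle|\,dS\ge\frac{Z_k}2\,\mathbb E|\langle\rho,v\rangle|.\tag{9}$$

The closed curve $x\mapsto\big(e^{2\pi ilx}/(\sqrt2\pi l)\big)_{1\le l\le k}$ is normalised. Delete the real part of its $j$-th complex coordinate. By (9),
$$w_{2k-1}\ge(2k-1)!\,\frac{\sqrt2\,\pi j}{(2\pi^2)^k\,k!^2}\cdot\frac{Z_k}2\,\mathbb E|\Re\rho_j|.$$
It remains to divide by $b_{2k-1}=4^kk!/(\pi^k(2k)!)$. $\Box$

## 4. Extension to high dimensions

**Theorem 4.1.** *There is a constant $\lambda$, with $1<\lambda\le\sqrt{\pi/2}$, such that:*

*1) $(\mathsf{Loop}_d/\mathsf{Loop}^{\rm cv}_d)^{1/d}\to\lambda$ as $d\to\infty$ through even integers;*

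*2) $(\mathsf{Arc}_d/\mathsf{Arc}^{\rm cv}_d)^{1/d}\to\lambda$ as $d\to\infty$.*

The main assertion is $\lambda>1$. Relative to the classical values, one concatenation loses only a bounded factor, so it suffices to find a large enough gain in a single dimension. Section 4.1 provides this gain. Section 4.2 gives the upper bound and completes the proof.

### 4.1 A model of random polynomials

The circular $\beta$-ensemble is the law of $k$ points $z_1,\dots,z_k$ of the unit circle with density proportional to $\prod_{j<l}|z_j-z_l|^\beta$. We use two published results.

**(KN)** (Killip & Nenciu [7].) Let $\alpha_0,\dots,\alpha_{k-1}$ be independent. Suppose that $\alpha_j$ has density proportional to $(1-|\alpha|^2)^{\beta(k-1-j)/2-1}$ on $\mathbb D$ for $j\le k-2$, and that $\alpha_{k-1}$ is uniform on the circle. Then the zeros of the polynomial $P_k$ of (2) form the circular $\beta$-ensemble.

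**(CMN)** (Chhaibi, Madaule & Najnudel [4].) For the circular $\beta$-ensemble with fixed $\beta>0$, the following family of random variables is tight:
$$\sqrt{\beta/2}\,\max_{|z|=1}\log\prod_{l=1}^k|z-z_l|-\Big(\log k-\frac34\log\log k\Big),\qquad k\ge2.$$

**Proposition 4.2.** *For every $\varepsilon>0$ and all large $k$, we have $w_{2k-1}/b_{2k-1}\ge k^{\sqrt2-1-\varepsilon}$.*

**Proof.** The law (8) is the one in (KN) with $\beta=4$. Since $|\alpha_{k-1}|=1$, we have $Q_k=-\alpha_{k-1}P_k$, and so $|Q_k(z)|=\prod_l|z-z_l|$.

The ensemble is invariant under rotation, so $\mathbb E|\Re\rho_j|=\frac2\pi\mathbb E|\rho_j|$ for $j\ge1$. Using $4^{-k}\binom{2k}k\ge1/(2\sqrt k)$, Proposition 3.4 gives
$$\mathbb E|\rho_j|\le\frac{\sqrt2\,k}{j}\cdot\frac{w_{2k-1}}{b_{2k-1}}.$$
As $Q_k$ vanishes somewhere on the circle, $\rho_0\le2\sum_{j\ge1}|\rho_j|$. Therefore
$$\mathbb E\max_{|z|=1}|Q_k|^2\le4\sum_{j=1}^k\mathbb E|\rho_j|\le4\sqrt2\,k\,(1+\log k)\,\frac{w_{2k-1}}{b_{2k-1}}.$$
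By (CMN), $\max_{|z|=1}|Q_k|^2\ge k^{\sqrt2-\varepsilon/2}$ with probability tending to $1$. The result follows. $\Box$

### 4.2 An upper bound for arbitrary curves

The next bound is of the kind obtained by Tilli [17]. We claim no novelty for it, and include a proof for completeness.

**Lemma 4.3.** *For every $d$, $w_d\le\widetilde w_d\le1/\sqrt{d!}$.*

**Proof.** Let $\Pi_1,\dots,\Pi_r$ be polygonal lines in $\mathbb R^d$, with edge vectors $v_1,\dots,v_N$ in total. For a set $I$ of $d$ edges, let $k_l(I)$ be the number of them that belong to $\Pi_l$. We claim that
$$\operatorname{vol}\Big(\sum_l\operatorname{conv}\Pi_l\Big)\le\sum_{|I|=d}\frac{|\det(v_j)_{j\in I}|}{\prod_lk_l(I)!}.\tag{10}$$
We argue by induction on $N$, for all $d$ and $r$ at once. The cases $d=0$ and $N=0$ are trivial, and zero edges may be discarded.

Pick an edge $v$, say of $\Pi_1$. Replace it by $\sigma v$, translating the part of $\Pi_1$ that follows it, and let $W(\sigma)$ be the resulting left-hand side of (10). This is the volume of the convex hull of finitely many points moving at constant speeds parallel to $v$. Such a volume is convex in $\sigma$ (Rogers & Shephard [13]), so
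$$W(1)\le W(0)+\lim_{\sigma\to\infty}\frac{W(\sigma)}\sigma.$$

Let $H_-$ and $H_+$ be the projections on $v^\perp$ of the hulls of the parts of $\Pi_1$ before and after $v$. Let $H$ be the projection of $\sum_{l\ge2}\operatorname{conv}\Pi_l$. Contracting the direction $v$ by the factor $\sigma$ shows that the limit equals
$$|v|\int_0^1\operatorname{vol}_{d-1}\big((1-\tau)H_-+\tau H_++H\big)\,d\tau.$$

Apply the induction hypothesis to $W(0)$ and to this integrand. The first application gives the terms of (10) in which $I$ does not contain $v$. The second gives the other terms, because
$$\int_0^1\frac{(1-\tau)^a\tau^b}{a!\,b!}\,d\tau=\frac1{(a+b+1)!}.$$
This proves (10).

Now let $\gamma$ be normalised, and take $r=1$ and $v_j=\gamma(j/N)-\gamma((j-1)/N)$. The diagonal entries of $\sum_jv_jv_j^{\mathsf T}$ are at most $1/N$, so its determinant is at most $N^{-d}$. The Cauchy–Schwarz inequality and the Cauchy–Binet formula give
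$$d!\,V(\Pi_1)\le\sum_{|I|=d}|\det(v_j)_{j\in I}|\le\binom Nd^{1/2}N^{-d/2}\le\frac1{\sqrt{d!}}.$$
Let $N\to\infty$. $\Box$

**Proof of Theorem 4.1.** By Proposition 3.3 and Fekete's lemma, $a_m^{1/m}$ converges to $\ell=\sup_ma_m^{1/m}$. Lemma 4.3 gives $\ell\le\sqrt e$. By Stirling's formula,
$$m^{m/2}b_{m-1}\sim\frac1{\sqrt2}\Big(\frac{2e}\pi\Big)^{m/2}.\tag{11}$$

By Proposition 4.2, $w_{m-1}/b_{m-1}\to\infty$ along even $m$. In view of (11), some $m$ satisfies $a_m>(2e/\pi)^{m/2}$. Thus $\ell>\sqrt{2e/\pi}$, and the number $\lambda=\ell/\sqrt{2e/\pi}$ lies in $(1,\sqrt{\pi/2}\,]$.

Using (11) again, $(w_d/b_d)^{1/d}\to\lambda$. Both assertions now follow from Proposition 3.1. $\Box$

**Remark 4.4.** For closed curves, Theorem 2.4 leaves Schoenberg's inequality undecided only in dimensions $4$ and $6$. For arcs, dimensions $3$, $5$, $7$ and finitely many even dimensions remain undecided. In particular, we do not settle whether Egerváry's helix is optimal in $\mathbb R^3$. We do not know the value of $\lambda$.

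## 5. Appendix

### 5.1 Proof of Lemma 2.5

Rotating $\alpha$, $\beta$ and the plane in (4) shows that $G$ depends only on $|\xi|$ and $|\eta|$. We may therefore take $\xi=s\ge0$ and $\eta=r\in[0,1]$, so that $t=s^2$ and $u=r^2$.

#### A family of test curves

Let $p,q\ge0$ satisfy
$$p+q\le1,\qquad p\le s+q.\tag{12}$$
For $|z|=1$, take $\alpha=pz+q$ and $\beta=z$ in (4). The resulting point is a constant plus $Az+Bz^2$, where
$$A=1+2sp+2rpq-p^2-q^2,\qquad B=p(rp-q).$$
Since $1\ge(p+q)^2$, we have
$$A\ge2p(s+q)\ge2p\max(p,q)\ge2|B|.$$

In both cases below, $A>0$. The map $z\mapsto Az+Bz^2$ is then injective on $\mathbb D$, and its image has area $\pi(A^2+2B^2)$. By the maximum principle, this image lies in the convex hull of the image of the circle. Hence
$$G\ge A^2+2B^2.\tag{13}$$

#### Case where $s\le1$

Put $y=1-s$, $p=s(1+uy^2)$ and $q=rsy$. Then $p+q\le s(1+y+y^2)=1-y^3$, and $uy^2\le ry$, so (12) holds. We find
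$$A=1+t+ut(1-t)(1+uy^2),\qquad B=rt(1+uy^2)(s+uy^2).$$
Thus $A^2+2B^2$ is a polynomial in $u$ with non-negative coefficients. Keeping its terms of degree at most $2$ gives
$$G\ge(1+t)^2+2ut+u^2t\,\psi(s),$$
where
$$\psi(s)=t(1-t)^2+2(1-t^2)y^2+4s^3(1+s)y^2\ge0.$$
This proves 1).

For 2), it suffices to show that $\psi(s)\ge1-\frac65s^2$. Expanding,
$$\psi(s)=1-s^2+(1-2s+s^3)(1-2s+3s^3).$$
If $s\le1/2$, both factors of the product are positive. If $1/2\le s\le1$, the first factor is at least $1-\frac43\sqrt{2/3}>-\frac1{10}$. The second is at least $1-\frac{4\sqrt2}9>0$, and it is at most $2s^2$ because
$$2s^2-(1-2s+3s^3)=(1-s)(3s^2+s-1)\ge0.$$
The product is therefore at least $-s^2/5$, as required.

#### Case where $s\ge1$

Take $p=1$ and $q=0$. Then (13) gives $G\ge4t+2u$. Put $x=t-1\ge0$. Assertion 1) follows from
$$4t+2u-\big(1+2t(1+u)\big)=1+2(1-u)x>0.$$

For 2), after subtracting $4t+2u$, we must show that
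$$x^2+2ux-\frac{u^2t(1+6x)}5\le\frac{t^4}9.\tag{14}$$
Since $t^2\ge4x$, we have $x^2\le t^4/16$. Maximising over real $u$ bounds the sum of the next two terms by $5x^2/(t(1+6x))$. By the arithmetic–geometric mean inequality,
$$(1+6x)\,t^5\ge40x^2+(11x+70x^3)+(1+65x^4)\ge(40+55+16)x^2\ge110x^2.$$
That sum is therefore at most $t^4/22$. Since $\frac1{16}+\frac1{22}<\frac19$, (14) holds. $\Box$

## References

[1] A. Barvinok and I. Novik. A centrally symmetric version of the cyclic polytope. *Discrete Comput. Geom.* 39 (2008).

[2] T. Bonnesen and W. Fenchel. *Theorie der konvexen Körper*. Springer, 1934.

[3] F.-C. Chang, J. H. B. Kemperman and W. J. Studden. A normal limit theorem for moment sequences. *Ann. Probab.* 21 (1993).

[4] R. Chhaibi, T. Madaule and J. Najnudel. On the maximum of the C$\beta$E field. *Duke Math. J.* 167 (2018).

[5] H. T. Croft, K. J. Falconer and R. K. Guy. *Unsolved Problems in Geometry*. Springer, 1991.

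[6] E. Egerváry. On the smallest convex cover of a simple arc of space-curve. *Publ. Math. Debrecen* 1 (1949).

[7] R. Killip and I. Nenciu. Matrix models for circular ensembles. *Int. Math. Res. Not.* 2004, no. 50.

[8] L.-V. Lozada-Chang. Large deviations on moment spaces. *Electron. J. Probab.* 10 (2005).

[9] J.-F. Marckert and D. Renault. Compact convex sets of the plane and probability theory. arXiv:1208.5408.

[10] Z. A. Melzak. The isoperimetric problem of the convex hull of a closed space curve. *Proc. Amer. Math. Soc.* 11 (1960).

[11] P. A. P. Moran. On a problem of S. Ulam. *J. London Math. Soc.* 21 (1946).

[12] A. A. Nudel'man. Isoperimetric problems for the convex hulls of polygonal lines and curves in multidimensional spaces. *Math. USSR-Sb.* 25 (1975).

[13] C. A. Rogers and G. C. Shephard. Some extremal problems for convex bodies. *Mathematika* 5 (1958).

[14] I. J. Schoenberg. An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces. *Acta Math.* 91 (1954).

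[15] B. Simon. *Orthogonal Polynomials on the Unit Circle, Part 1*. Amer. Math. Soc., 2005.

[16] Z. Smilansky. Convex hulls of generalized moment curves. *Israel J. Math.* 52 (1985).

[17] P. Tilli. Isoperimetric inequalities for convex hulls and related questions. *Trans. Amer. Math. Soc.* 362 (2010).

[18] V. A. Zalgaller. Extremal problems concerning the convex hull of a space curve. *St. Petersburg Math. J.* 8 (1997).
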